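# Solution of the quantum discrete Dubrovin equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum mappings of KdV type are solved in the Heisenberg picture for every period. At each point of the space-time lattice the field is a quotient of explicit determinants in the initial Sklyanin variables, with one additional term proportional to Planck's constant. The evolved Sklyanin variables follow by taking commutators with the invariants. This integrates the one-step equations of Field and Nijhoff. Their conjecture, that all the original dynamical variables can be reconstructed from the unshifted Sklyanin variables, is also proved.

## 1. Introduction

An integrable mapping is solved when an arbitrary iterate can be written down from the initial data. For the mappings of KdV type, which are periodic reductions of the lattice KdV equation [1], the classical solution passes through the discrete Dubrovin equations [2]. These describe a moving divisor on a hyperelliptic curve, and iteration becomes addition on the Jacobian. The mappings have an integrable quantization [3]. There, however, the coefficients of the curve do not commute with the coordinates of the divisor, and the classical addition formulae do not apply.

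Field and Nijhoff [4] derived the quantum discrete Dubrovin equations, which describe one temporal or one spatial step in Sklyanin's separated variables. They reconstructed two of the original variables for every period $P$, and all of them for $P=2,3$. They conjectured that full reconstruction is always possible, and they raised the problem of passing over an arbitrary number of time steps. Operator solutions were subsequently studied in [5]. To our knowledge those solutions are implicit, in the manner of Bender and Dunne [6], although we have not had the text of [5] available for comparison.

More is known about reconstruction in other models. Kuznetsov [7] gave a recursive procedure for classical $sl(2)$ lattices. For the quantum Toda chain Babelon [8] found closed formulae, which were rederived algebraically by Sklyanin [9] and extended by Kozlowski [10]. These results concern a single time level.

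In this paper we treat the whole lattice. We prove that the lattice potential, whose differences are the dynamical variables at all times, is

$$
u_{l,m}=\Theta_{l,m}^{-1}\Big(\nu^{(-1)^{l+m}}\,\Theta'_{l,m}-\frac h2\,\frac{\partial\Theta_{l,m}}{\partial\nu}\Big).
$$

Here $\nu$ is the Casimir, $h=-i\hbar$, and $\Theta_{l,m}$, $\Theta'_{l,m}$ are determinants in the initial Sklyanin variables and the invariants. The formula is finite and exact in $h$. Its entries require only a linear three-term recurrence with commuting coefficients.

Several ideas are borrowed. The link between discrete evolutions and Baxter's operator is due to Pasquier and Gaudin [11] (see also [12]). Determinants with commuting rows were used to construct commuting Hamiltonians in [13, 14]. Writing observables with the invariants to one side of the separated variables goes back to Smirnov [15]. The main new step is to turn the arguments of a matrix Baxter operator into additional separated variables, so that Cramer's rule applies after any number of steps.

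Sections 2 and 3 set up the mappings and the Sklyanin variables, and section 4 constructs the matrix Baxter operator. Section 5 contains the reconstruction (theorem 1) and the general solution (theorem 2), which are illustrated in section 6. Three technical proofs are placed in appendices. All statements are identities in skew fields, and operator domains are not considered.

## 2. Quantum mappings of KdV type

Fix $P\ge2$ and put $g=P-1$. Let $h,\nu,a$ be complex numbers with $h\nu\neq0$ and $a\notin h\mathbb Z$. This includes the physical case, in which $h$ is imaginary and $a\ne0$ is real. The variables $v_k=v_{k+2P}$ satisfy

$$
[v_{k+1},v_k]=h,\qquad \sum_{j=1}^Pv_{2j}=\sum_{j=1}^Pv_{2j-1}=\nu ,
$$

and non-neighbouring variables commute. They generate a Weyl algebra, whose skew field of fractions is denoted by $\mathcal F$. The time step $\sigma$, also written with a tilde, and the spatial step $\rho$ are the commuting automorphisms [3, 4]

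$$
\tilde v_{2j-1}=v_{2j},\qquad \tilde v_{2j}=v_{2j+1}-av_{2j}^{-1}+av_{2j+2}^{-1},\qquad \rho(v_k)=v_{k+2}.
$$

We write $v_k(t)=\sigma^t(v_k)$ and $\sigma_{l,m}=\sigma^{l-m}\rho^m$.

### 2.1. Lax description

Put $w_j=v_{2j-1}+av_{2j}^{-1}$, $w=w_1$, and

$$
L_j=\begin{pmatrix}v_{2j}&1\\ \lambda&0\end{pmatrix}\begin{pmatrix}v_{2j-1}&1\\ \lambda+a&0\end{pmatrix},\quad
M_j=\begin{pmatrix}w_j&1\\ \lambda&0\end{pmatrix},\quad
K_j=\begin{pmatrix}v_{2j}&1\\ \lambda&-av_{2j}^{-1}\end{pmatrix}.
$$

Multiplication gives $L_j=K_jM_j$ and $\tilde L_j=M_{j+1}K_j$. Hence the monodromy matrix

$$
T(\lambda)=L_P\cdots L_1=\begin{pmatrix}A&B\\ C&D\end{pmatrix}
$$

obeys $\sigma(T)=M_1TM_1^{-1}$ and $\rho(T)=L_1TL_1^{-1}$. Note that $C(0)=D(0)=0$. A subscript on a polynomial denotes its coefficient of that power of $\lambda$. The commuting invariants are generated by [4]

$$
\tau(\lambda)=A+\Big(1+\frac h\lambda\Big)D=2\lambda^P+\sum_{i=0}^{g}I_i\lambda^i,\qquad I_g=\nu^2+P(a+h),
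$$

and $B_g=C_P=\nu$. We set

$$
\delta(\lambda)=\lambda^P(\lambda+a)^P,\qquad c=\tfrac12(I_g-h)=\tfrac12(A_g+D_g),\qquad p(\lambda)=\lambda^P+c\lambda^g .
$$

Adjoin to $\mathcal F$ commuting invertible elements $U_0$ and $U_{-a}$, conjugation by which gives $\sigma_{1,0}$ and $\sigma_{0,1}$. Define

$$
\begin{aligned}
\mathbb Q_0&=\lambda M_1^{-1}U_0=\begin{pmatrix}0&1\\ \lambda&-w\end{pmatrix}U_0,\\
\mathbb Q_{-a}&=(\lambda+a)\,\sigma^{-1}(K_1)^{-1}U_{-a}=\begin{pmatrix}av_1^{-1}&1\\ \lambda&-v_1\end{pmatrix}U_{-a}.
\end{aligned}
$$

The factorizations of $L_1$ and $\tilde L_1$ give

$$
\mathbb Q_0\mathbb Q_{-a}=\mathbb Q_{-a}\mathbb Q_0=\lambda(\lambda+a)L_1^{-1}U_0U_{-a}. \tag{2.1}
$$

Both matrices therefore commute with $T$. Direct multiplication also shows that

$$
L_1\mathbb Q_\theta\big|_{\lambda=\theta}=0\qquad(\theta=0,-a). \tag{2.2}
$$

### 2.2. The lattice potential

Let $E_{rs}$ be the matrix units, and put $\Gamma(v)=1+vE_{21}$ and $\Lambda=E_{12}+\lambda E_{21}$. Give $\lambda^iE_{rs}$ the weight $2i+s-r$, so that $\Lambda$ has weight one. The symbol $O(d)$ denotes a series in $\lambda^{-1}$ whose terms have weight at most $d$.

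For any matrix $Z$ write $Z^\circ=\Gamma(\gamma)Z\Gamma(-\gamma)$, where $\gamma=(A_g-D_g)/2\nu$. This leaves the entry $Z_{12}$ unchanged, and

$$
T^\circ=p(\lambda)+\nu\Lambda^{2g+1}+O(2g-1). \tag{2.3}
$$

Suppose that $Z=z\Lambda^k+\mathrm{diag}(\alpha,\beta)\Lambda^{k-1}+O(k-2)$ commutes with $T^\circ$. The terms of weight $2g+k$ in $[T^\circ-p,Z]$ give $\alpha=\beta$. Hence

$$
Z=z\Lambda^k+z'\Lambda^{k-1}+O(k-2). \tag{2.4}
$$

We can therefore define $u_{l,m}\in\mathcal F$, for all integers $l,m$, by

$$
G_{l,m}:=(\mathbb Q_0^l\mathbb Q_{-a}^m)^\circ\,U_0^{-l}U_{-a}^{-m}=\Lambda^{l+m}-u_{l,m}\Lambda^{l+m-1}+O(l+m-2). \tag{2.5}
$$

Multiplying two such expansions gives $u_{l+l',m+m'}=u_{l,m}+\sigma_{l,m}(u_{l',m'})$. The first values are $u_{1,0}=w-\gamma$, $u_{0,1}=v_1-\gamma$ and $u_{1,1}=v_2$. Thus $u$ solves the lattice potential KdV equation

$$
(u_{l+1,m+1}-u_{l,m})(u_{l+1,m}-u_{l,m+1})=a
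$$

with $u_{0,0}=0$, and

$$
v_{2j}(t)=v_{2j-1}(t+1)=u_{t+j,j}-u_{t+j-1,j-1},\qquad u_{l+P,m+P}=u_{l,m}+\nu . \tag{2.6}
$$

By the last relation, the quadrant $l,m\ge0$ determines the solution at all positive and negative times.

## 3. Sklyanin variables

Let $\mathcal S$ be the skew field of fractions of the ring of difference operators with rational coefficients in $x_1,\dots,x_g$, and put

$$
X_n^+=e^{h\partial/\partial x_n},\qquad X_n^-=\delta(x_n)\,e^{-h\partial/\partial x_n}.
$$

Substitution into a polynomial is always from the left, so that $F(x_n)=\sum_i x_n^iF_i$. The separation of variables of [16, 4] amounts to an embedding $\mathcal F\subset\mathcal S$ under which

$$
B(\lambda)=\nu\prod_{n=1}^g(\lambda-x_n),\qquad A(x_n)=X_n^-,\qquad \tau(x_n)=X_n^++X_n^- . \tag{3.1}
$$

The operator zeros are introduced formally in [4], so we construct the embedding in appendix C. Interpolation gives

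$$
\tau(\lambda)=\Big(2\lambda+2\sum_nx_n+I_g\Big)\prod_n(\lambda-x_n)+\sum_n\prod_{i\ne n}\frac{\lambda-x_i}{x_n-x_i}\,(X_n^++X_n^-). \tag{3.2}
$$

The field $\mathcal S$ does not depend on $\nu$, and $\partial_\nu$ will denote the derivative at fixed $x_n,X_n^\pm$. From (3.2),

$$
\partial_\nu\tau(\lambda)=2B(\lambda). \tag{3.3}
$$

Two further facts will be used. First, let $G$ be a polynomial matrix over $\mathcal F$, and put $q=G_{12}$. Then $(T^\circ G)_{12}$ equals $Aq$ plus a term with left factor $B(\lambda)$. Therefore

$$
(T^\circ G)_{12}(x_n)=\sum_i x_n^iX_n^-q_i . \tag{3.4}
$$

Second, suppose that $\sum_d a_{nd}f_d=0$ for $n=1,\dots,s$, where operators $a_{nd}$ with different $n$ commute. Fix $s-1$ of the columns $a_d=(a_{nd})_n$, multiply the $n$th equation on the left by its cofactor, and add. The result is Cramer's rule in the form

$$
\sum_d\det(a_{d_1},\dots,a_{d_{s-1}},a_d)\,f_d=0 . \tag{3.5}
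$$

These determinants are alternating in their columns, because different rows commute.

## 4. The matrix Baxter equation

In this section $\mathbb Q_0$ and $\mathbb Q_{-a}$ are extended to a commuting family. Its parameter $\xi$ runs over the two disjoint strings

$$
\Xi_\theta=\{\theta,\theta+h,\theta+2h,\dots\}\qquad(\theta=0,-a).
$$

On these strings define commuting polynomials $Q(\xi)$ in the invariants by Baxter's equation,

$$
Q(\theta)=1,\qquad Q(\xi+h)=\tau(\xi)Q(\xi)-\delta(\xi)Q(\xi-h). \tag{4.1}
$$

Since $\delta(\theta)=0$, terms with argument $\theta-h$ are absent here and below.

The matrix counterpart of $\tau(\mu)$ is

$$
N(\lambda,\mu)=(\lambda-\mu)\Big(\tau(\mu)-\frac h\mu C(\mu)E_{21}\Big)-hT(\mu).
$$

It is polynomial in both arguments, and $N(\lambda,\lambda)=-hT(\lambda)$. In appendix A we prove

$$
[N(\lambda,\mu),N(\lambda,\mu')]=0,\qquad [N(\lambda,\mu),\mathbb Q_\theta(\lambda)]=0, \tag{4.2}
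$$

$$
T(\mu+h)\,N(\mu+h,\mu)=h\,\delta(\mu+h). \tag{4.3}
$$

Starting from $\mathbb Q(\theta;\lambda)=\mathbb Q_\theta(\lambda)$, define

$$
(\lambda-\xi)\,\mathbb Q(\xi+h;\lambda)=N(\lambda,\xi)\,\mathbb Q(\xi;\lambda)-(\lambda-\xi-h)\,\delta(\xi)\,\mathbb Q(\xi-h;\lambda). \tag{4.4}
$$

By (4.2), for fixed $\lambda$ these matrices commute with one another and with $T(\lambda)$. We show by induction that they are polynomial in $\lambda$ and satisfy

$$
T(\xi)\,\mathbb Q(\xi;\xi)=\delta(\xi)\,\mathbb Q(\xi-h;\xi). \tag{4.5}
$$

At $\xi=\theta$ this follows from (2.2). If it holds at $\xi$, the right-hand side of (4.4) vanishes at $\lambda=\xi$, so $\mathbb Q(\xi+h;\lambda)$ is polynomial. Now put $\lambda=\xi+h$ in (4.4) and multiply on the left by $T(\xi+h)$. By (4.3), the result is (4.5) at $\xi+h$.

It remains to find the leading terms. By (2.4) and (3.3),

$$
\lambda^{-1}N^\circ(\lambda,\xi)=\tau(\xi)-hB(\xi)\Lambda^{-1}+O(-2)=\tau(\xi)-\tfrac h2\,\partial_\nu\tau(\xi)\Lambda^{-1}+O(-2). \tag{4.6}
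$$

Divide (4.4) by $\lambda$, and on the right by $\mathbb Q_\theta$. In the new gauge its terms of weight $0$ and $-1$ reproduce (4.1) and the $\nu$-derivative of (4.1). Hence

$$
\mathbb Q(\xi;\lambda)^\circ=\Big(Q(\xi)-\tfrac h2\,\partial_\nu Q(\xi)\Lambda^{-1}+O(-2)\Big)\mathbb Q_\theta^\circ\qquad(\xi\in\Xi_\theta). \tag{4.7}
$$

We have obtained the following.

**Proposition.** *The matrices $\mathbb Q(\xi;\lambda)$, $\xi\in\Xi_0\cup\Xi_{-a}$, are polynomial in $\lambda$, commute for fixed $\lambda$, and satisfy (4.5) and (4.7).*

## 5. Solution of the quantum discrete Dubrovin equations

Section 5.1 treats the initial time level, where the invariants are not needed. Section 5.2 gives the potential at an arbitrary lattice point, and section 5.3 gives the Sklyanin variables there.

### 5.1. Reconstruction

We adapt Sklyanin's argument for the Toda chain [9]. Let $(l,m)=(j,j)$ or $(j,j+1)$ with $0\le j\le g$, and put $\pi(\lambda)=\lambda^l(\lambda+a)^m$. By (2.1),

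$$
T\,(\mathbb Q_0\mathbb Q_{-a})^j=\lambda^j(\lambda+a)^jL_P\cdots L_{j+1}(U_0U_{-a})^j .
$$

Together with (2.2), this shows in both cases that $\pi$ divides $T^\circ G_{l,m}$. Write $(T^\circ G_{l,m})_{12}=\pi r$ and $(G_{l,m})_{12}=q$. Then (3.4) reads

$$
\sum_ix_n^ir_i-\sum_ix_n^iZ_nq_i=0,\qquad Z_n=\pi(x_n)^{-1}X_n^- . \tag{5.1}
$$

Introduce sums of Babelon's type [8] over subsets $S\subset\{1,\dots,g\}$,

$$
H_j=(-1)^{j(j-1)/2}\sum_{|S|=j}\ \prod_{n\in S,\ i\notin S}\frac1{x_n-x_i}\ \prod_{n\in S}Z_n ,
$$

with $H_{-1}=H_{g+1}=0$. Let $H_j'$ be the same sum with the extra left factor $\sum_{n\in S}x_n-\sum_{i\notin S}x_i$. For $0\le j\le g$ the $H_j$ are nonzero and involve different shifts, so the inverses below exist. Laplace expansion gives

$$
\det(1,\dots,x^{g-j-1},Z,\dots,x^{j-1}Z)=(-1)^{j(j-1)/2}\prod_{i<n}(x_n-x_i)\;H_j . \tag{5.2}
$$

Raising the last exponent of the first or second group of columns by one inserts the factor $\sum_{i\notin S}x_i$ or $\sum_{n\in S}x_n$ respectively.

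Take $(l,m)=(j,j)$ with $j\geq1$. Equations (2.3) and (2.5) show that the highest coefficients of $q$ and $r$ are $q_{j-1}=-u_{j,j}$ and $r_{g-j}=\nu-u_{j,j}$. Eliminating the other $g-1$ coefficients from (5.1) by (3.5) leaves

$$
H_{j-1}(\nu-u_{j,j})+H_ju_{j,j}=0 .
$$

Now take $(l,m)=(j,j+1)$. Then $q$ and $r$ are monic, of degrees $j$ and $g-j$, and $\pi r=pq-\nu u_{j,j+1}\lambda^{g+j}+\cdots$. Hence

$$
\nu u_{j,j+1}=c-(j+1)a+q_{j-1}-r_{g-j-1},
$$

where coefficients with index $-1$ are zero. Solving (5.1) for the last unknown of each group in (5.2) gives

$$
H_j(q_{j-1}-r_{g-j-1})=H_{j-1}-H_j'-H_{j+1}.
$$

With (2.6), this proves the conjecture of [4].

**Theorem 1.** *For every period,*

$$
\begin{aligned}
u_{j,j}&=\nu\,(H_{j-1}-H_j)^{-1}H_{j-1} &&(1\le j\le g),\\
\nu\,u_{j,j+1}&=c-(j+1)a+H_j^{-1}(H_{j-1}-H_j'-H_{j+1}) &&(0\le j\le g),
\end{aligned}
$$

*where $Z_n=x_n^{-l}(x_n+a)^{-m}X_n^-$ in the formula for $u_{l,m}$. The dynamical variables are*

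$$
v_{2j}=u_{j,j}-u_{j-1,j-1},\qquad v_{2j+1}=u_{j,j+1}-u_{j-1,j}\qquad(1\le j\le g),
$$

*and the Casimirs give $v_1$ and $v_{2P}$.*

### 5.2. Arbitrary lattice points

The preceding argument cancels factors of the monodromy matrix, and there are only $2P$ of them. At a general lattice point, (4.5) replaces this cancellation.

Fix $l,m\ge0$ with $k=l+m\ge1$. Consider $\mathcal S$-valued functions $F$ of $\boldsymbol\xi\in\Xi_0^l\times\Xi_{-a}^m$. On them act $g+k$ pairs of operators $(z_n,X_n)$. For $n\le g$ these are left multiplication by $x_n$ and $X_n^-$. The other pairs are

$$
z_{g+j}F=\xi_jF,\qquad X_{g+j}F=\delta(\xi_j)\,F(\xi_1,\dots,\xi_j-h,\dots,\xi_k).
$$

*Operators from different pairs commute*, although the values $Q(\xi)$ do not commute with the Sklyanin variables. This is the reason for keeping $\boldsymbol\xi$ variable until the end.

Put

$$
\mathcal Q=Q(\xi_1)\cdots Q(\xi_k),\qquad G=\big(\mathbb Q(\xi_1;\lambda)\cdots\mathbb Q(\xi_k;\lambda)\big)^\circ\,U_0^{-l}U_{-a}^{-m}.
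$$

By the proposition, $G$ is a polynomial matrix over $\mathcal F$. Each quotient $\mathbb Q(\xi_j;\lambda)\mathbb Q_\theta^{-1}$ commutes with $\mathbb Q_0$ and $\mathbb Q_{-a}$, so these quotients may be collected on the left. Then (4.7), (2.5) and the Leibniz rule give

$$
G=\mathcal Q\Lambda^k-\mathcal R\Lambda^{k-1}+O(k-2),\qquad \mathcal R=\mathcal Q\,u_{l,m}+\tfrac h2\,\partial_\nu\mathcal Q . \tag{5.3}
$$

Let $q=G_{12}$. For every one of the $g+k$ pairs,

$$
(T^\circ G)_{12}(z_n)=\sum_iz_n^iX_nq_i .
$$

For $n\le g$ this is (3.4). For $n=g+j$ it follows from (4.5), after the $j$th factor of $G$ is moved to the front. Setting $r=((T^\circ-p)G)_{12}$, we obtain

$$
\sum_iz_n^ir_i+\sum_iz_n^i\big(p(z_n)-X_n\big)q_i=0\qquad(n=1,\dots,g+k). \tag{5.4}
$$

Label the columns of this system by

$$
e_{2i}=z^i,\qquad e_{2g+1+2i}=z^i\big(p(z)-X\big)\qquad(i\ge0),
$$

and call the label the *order*. There are exactly $g+k$ columns of order less than $2g+k$. By (2.3) and (5.3),

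$$
(T^\circ-p)G=\nu\mathcal Q\Lambda^{2g+k+1}-\nu\mathcal R\Lambda^{2g+k}+O(2g+k-1).
$$

Hence no order above $2g+k$ occurs in (5.4). The unknowns of orders $2g+k$ and $2g+k-1$ are $(\nu\mathcal Q,-\mathcal R)$ for even $k$, and $(\mathcal Q,-\nu\mathcal R)$ for odd $k$.

Let $\mathcal D$ be the determinant of the first $g+k$ columns, in increasing order. Let $\mathcal D'$ be obtained from it by replacing the last column by $e_{2g+k}$. Rule (3.5) yields

$$
\mathcal D\mathcal R=\nu^{(-1)^k}\mathcal D'\mathcal Q . \tag{5.5}
$$

The operator $\mathcal D$ does not depend on $\nu$, since each term $cz^{g+i}$ is removed by subtracting a multiple of an earlier column. Therefore

$$
\mathcal D\mathcal R=(\mathcal D\mathcal Q)\,u_{l,m}+\tfrac h2\,\partial_\nu(\mathcal D\mathcal Q). \tag{5.6}
$$

Finally, evaluate at the *nodes*

$$
\boldsymbol\xi=\big(0,\,h,\dots,(l-1)h;\ -a,\,-a+h,\dots,-a+(m-1)h\big).
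$$

Then $\mathcal D\mathcal Q$ and $\mathcal D'\mathcal Q$ become determinants $\Theta_{l,m}$ and $\Theta'_{l,m}$ with the following entries.

| | column $e_{2i}$ | column $e_{2g+1+2i}$ |
|---|---|---|
| row $n=1,\dots,g$ | $x_n^i$ | $x_n^i\big(p(x_n)-X_n^-\big)$ |
| row of the node $\xi$ | $\xi^iQ(\xi)$ | $\xi^i\big(p(\xi)Q(\xi)-\delta(\xi)Q(\xi-h)\big)$ |

In each term the factors are multiplied in the order of the rows, so the invariants stand on the right. Appendix B shows that $\Theta_{l,m}\ne0$. Equations (5.5) and (5.6) now give the main result.

**Theorem 2.** *Let $P\ge2$, $h\nu\ne0$ and $a\notin h\mathbb Z$. For all $l,m\ge0$ with $l+m\ge1$, the operator $\Theta_{l,m}$ is invertible in $\mathcal S$, and*

$$
u_{l,m}=\Theta_{l,m}^{-1}\Big(\nu^{(-1)^{l+m}}\,\Theta'_{l,m}-\frac h2\,\partial_\nu\Theta_{l,m}\Big). \tag{5.7}
$$

*With (2.6), (3.2) and (4.1), this expresses every dynamical variable, at every time $t\in\mathbb Z$, in the initial Sklyanin variables.*

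### 5.3. Evolution of the Sklyanin variables

By (4.2), $N^\circ G_{l,m}=G_{l,m}\,\sigma_{l,m}(N^\circ)$. Inserting (2.5) and (4.6) and comparing the two highest weights gives

$$
\sigma_{l,m}\big(B(\mu)\big)=B(\mu)+\frac1h\,[\tau(\mu),u_{l,m}] . \tag{5.8}
$$

This determines the elementary symmetric polynomials of the evolved $x_n$.

For the conjugate variables, (3.2) and the relation $[X_n^\pm,B(\lambda)]=\mp h\nu\prod_{i\ne n}(\lambda-x_i)X_n^\pm$ give

$$
2X_n^\pm=\Big(\tau(\lambda)\mp\frac1{h\nu}[I_{g-1},B(\lambda)]\Big)\Big|_{\lambda=x_n}. \tag{5.9}
$$

The automorphism $\sigma_{l,m}$ fixes $\tau$, so (5.9) also holds for the evolved variables, with $B$ replaced by (5.8).

The equations of [4] describe the steps $(l,m)=(1,0)$ and $(1,1)$. Equations (5.7)–(5.9) give the result of any number of such steps.

## 6. Examples

We illustrate the formulae for the two smallest periods and compare them with [4].

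### 6.1. The $P=2$ case

This is the quantum McMillan map. There is one pair $(x,X^\pm)$ and one invariant,

$$
I=I_0=X^++X^--2x^2-I_1x,\qquad \partial_\nu I=-2\nu x .
$$

Put $\phi=x-x^{-1}X^-$. Theorem 2 gives

$$
u_{1,0}=\frac{\phi+c}{\nu},\qquad v_2=u_{1,1}=\nu\big(x(x+a)-X^-\big)^{-1}x(x+a).
$$

The second formula agrees with the reconstruction in [4].

The invariant and the derivative term first appear for two steps in the same direction. For $(l,m)=(2,0)$,

$$
\Theta_{2,0}=-hx\big[(h-\phi)I-h(h+a)^2\big],\qquad \Theta'_{2,0}=-hx(h-x)I,
$$

and so

$$
u_{2,0}=\nu\big[(h-\phi)I-h(h+a)^2\big]^{-1}\big[(h-x)I+h(h-\phi)x\big]. \tag{6.1}
$$

This can be checked independently. By (2.5), $u_{2,0}=\tilde w$. The one-step relations $A_0=B_0w$, $\tilde A_0=wB_0$ and $\nu\tilde x=w\phi$ of [4] give

$$
\tilde w=\nu\phi^{-1}x=\nu(1-Z)^{-1},\qquad Z=x^{-2}X^- .
$$

Agreement with (6.1) is equivalent to

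$$
xZI+(h-x)IZ-h(h+a)^2=hx(h-x)(1-Z)^2 .
$$

This identity follows from

$$
\begin{aligned}
ZI&=(x+a)^2-(x-h)(2x-2h+I_1)Z+(x-h)^2Z^2,\\
IZ&=(x+a+h)^2-x(2x+I_1)Z+x^2Z^2 .
\end{aligned}
$$

Its right-hand side comes entirely from the derivative term in (5.7), which therefore cannot be omitted.

### 6.2. The $P=3$ case

Take $l=m=2$ in theorem 1. Then $H_1=(x_1-x_2)^{-1}(Z_1-Z_2)$ and $H_2=-Z_1Z_2$. Since $v_6=\nu-u_{2,2}$,

$$
\nu v_6^{-1}=1-H_2^{-1}H_1=1+\frac1{x_2-x_1}\big(Z_1^{-1}-Z_2^{-1}\big),\qquad Z_n^{-1}=\frac1{(x_n+h)(x_n+a+h)}X_n^+ .
$$

This is the expression found in [4] from the spatial equations.

For $t\geq1$ time steps, the determinant $\Theta_{t,0}$ has size $t+2$. Its first two rows are

$$
(1,\ x_n,\ x_n^2,\ Y_n,\ x_n^3,\ x_nY_n,\ \dots),\qquad Y_n=x_n^3+cx_n^2-X_n^- .
$$

The other $t$ rows consist of commuting polynomials in $I_0$ and $I_1$.

## 7. Conclusion

The quantum discrete Dubrovin equations have been solved for every period and every lattice point, and the original variables have been reconstructed in closed form.

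With commuting entries, the columns $e_d$ are the functions with a pole of order $d$ at infinity on the spectral curve $X^2-\tau(z)X+\delta(z)=0$. Their determinants are the hyperelliptic Frobenius–Stickelberger determinants [17, 18], which describe addition on the Jacobian. Theorem 2 may thus be read as a quantum addition formula. It differs from the classical one in three ways: a repeated point becomes a string of spacing $h$, the equation of the curve becomes (4.1), and a derivative term appears.

We have not constructed the kernel of the propagator in a Hilbert space representation. That problem and the extension to the Gel'fand–Dikii mappings, both mentioned in [4], are not addressed here.

## Appendix A. Properties of $N$

**Ultralocal form.** Let $\mathcal W$ be the Weyl algebra generated by $P$ independent pairs with $[y_j,v_{2j}]=h$. Put $y_{j-P}=y_j+\nu$ and $v_{2j-1}=y_{j-1}-y_j$. The $v_k$ generate a subalgebra $\mathcal W_0$, which maps to $\mathcal F$ on setting its central element $\sum v_{2j}$ equal to $\nu$. Polynomial identities may therefore be proved in $\mathcal W$. We have

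$$
\ell_j:=\Gamma(y_j)L_j\Gamma(-y_{j-1})=\lambda+J_j,\qquad J_j=\binom1{y_j}\,\big(a-v_{2j}y_j,\ \ v_{2j}\big).
$$

Each $J=J_j$ satisfies

$$
[J_{rs},J_{r's'}]=h(\delta_{rs'}J_{r's}-\delta_{sr'}J_{rs'}),\qquad \operatorname{tr}J=a+h,\qquad J^2=aJ .
$$

Thus $\ell_j$ is the usual XXX Lax matrix for $R(\lambda)=\lambda+h\Pi$, where $\Pi$ is the permutation [16]. The matrix

$$
\mathsf T=\Gamma(y_0)T\Gamma(-y_0)=\Gamma(\nu)\ell_P\cdots\ell_1
$$

satisfies the corresponding $RTT$ relation. The only $v_k$ not commuting with $y_0$ is $v_{2P}$, so $[y_0,T(\mu)]=\frac h\mu E_{12}T(\mu)$. It follows that $\operatorname{tr}\mathsf T=\tau$ and $[y_0,\tau]=\frac h\mu C$. Hence

$$
\mathsf N:=\Gamma(y_0)N\Gamma(-y_0)=(\lambda-\mu)\tau(\mu)-h\mathsf T(\mu)=-\operatorname{tr}_1\big[R(\mu-\lambda)\,(\mathsf T(\mu)\otimes1)\big].
$$

Up to sign, this is the transfer matrix of the chain with one additional spin-$\frac12$ site. This proves the first relation in (4.2).

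**Quantum determinant.** Write $Z^\sharp=\operatorname{tr}Z-Z$. This operation reverses products whose factors have mutually commuting entries. Moreover

$$
\ell_j(\mu+h)\,\ell_j(\mu)^\sharp=(\mu+h+J_j)(\mu+h+a-J_j)=(\mu+h)(\mu+h+a).
$$

Since $\mathsf N(\mu+h,\mu)=h\mathsf T(\mu)^\sharp$, equation (4.3) follows.

**Spatial step.** Extend $\rho$ by $y_j\mapsto y_{j+1}$. If $\mathsf T=\mathsf T'\ell_1$, then $\rho(\mathsf T)=\ell_1\mathsf T'$, and the entries of $\ell_1$ commute with those of $\mathsf T'$. The $R\ell\ell$ relation and cyclicity of $\operatorname{tr}_1$ give $\rho(\mathsf N)\ell_1(\lambda)=\ell_1(\lambda)\mathsf N$. Equivalently, $\rho(N)L_1=L_1N$. By (2.1), $N$ commutes with $\mathbb Q_0\mathbb Q_{-a}$.

**Time step.** At spectral parameter $\mu$, write $T=T'M_1$ and $\tilde T=M_1T'$, where

$$
T'=(t_{rs})=L_P\cdots L_2\,\Gamma(-av_2^{-1})\begin{pmatrix}v_2&1\\ \mu+a&0\end{pmatrix}.
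$$

This is a product of elementary matrices in $v_{2P},\dots,v_4,\ v_3-av_2^{-1},\ v_2$. The operator $w$ commutes with all of these except the first and the last, for which $[w,v_{2P}]=h$ and $[w,v_2]=-h$. Consequently

$$
[w,T']=\frac h\mu E_{12}T'-hT'E_{21}.
$$

Apply this to

$$
\tau=t_{11}w+\mu t_{12}+(1+h/\mu)t_{21},\qquad C=t_{21}w+\mu t_{22},\qquad \tilde B=wt_{12}+t_{22}.
$$

The result is $[\tau,w]=h\tilde B-\frac h\mu C$. We also have $\tilde\tau=\tau$, $\tilde C=\mu B$ and $\tilde D=A-Bw$. Using $M_1(\lambda)=M_1(\mu)+(\lambda-\mu)E_{21}$, we find

$$
\tilde NM_1(\lambda)-M_1(\lambda)N=(\lambda-\mu)\begin{pmatrix}[\tau,w]+\frac h\mu C-h\tilde B&0\\ h(A-\tilde D)-\frac h\mu\tilde Cw&hB-\frac h\mu\tilde C\end{pmatrix}=0 .
$$

Thus $N$ commutes with $\mathbb Q_0$, and hence with $\mathbb Q_{-a}$. This completes the proof of (4.2).

## Appendix B. $\Theta_{l,m}$ does not vanish

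Replace $I_0,\dots,I_{g-1}$ by numbers, and denote the resulting polynomial $\tau$ by $t$. Since $Q(\theta+jh)$ is monic of degree $j$ in $I_0$, the numbers can be chosen so that $Q(\xi)\ne0$ at all $k$ nodes. We first show that the node rows then have rank $k$.

A combination of columns has the form $f=r(z)+s(z)(p(z)-X)$ with $r,s\in\mathbb C[z]$. Its order is $\max(2\deg r,\ 2\deg s+2g+1)$. Let $\mathcal M$ be the space of all $f$ for which $fQ$ vanishes at every node. It is stable under multiplication by $z$. It has codimension $k$, because the nodes are distinct and $Q$ does not vanish at them.

Take $0\neq f\in\mathcal M$, put $b=r+ps$, and let a bar denote the shift $z\mapsto z-h$. By (4.1),

$$
fQ=b\,Q-s\delta\,\bar Q,\qquad \overline{fQ}=\bar s\,Q+(\bar b-\bar t\bar s)\,\bar Q .
$$

The determinant of this pair is the polynomial $W=b(\bar b-\bar t\bar s)+\delta s\bar s$. It vanishes at each node $\xi$ for which $\xi-h$ is also a node. It vanishes at the first node $\theta$ of a string as well, since $\delta(\theta)=b(\theta)=0$. So $W$ has $k$ distinct zeros.

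Put $p^*=\bar t-\bar p=z^P+(c+h-Ph)z^g+\cdots$. Then

$$
W=r\bar r+(ps\bar r-p^*r\bar s)+(\delta-pp^*)s\bar s,\qquad \delta-pp^*=-\nu^2z^{2g+1}+\cdots .
$$

The outer terms have degrees $2\deg r$ and $2\deg s+2g+1$, which differ in parity. The middle term has degree at most $\deg r+\deg s+g$, which is less than the larger of these. Thus $W\ne0$, and its degree is the order of $f$. Every nonzero element of $\mathcal M$ therefore has order at least $k$.

Let $d_0$ and $d_1$ be the least even and odd orders occurring in $\mathcal M$. Exactly $k$ column orders do not occur in $\mathcal M$, so

$$
\tfrac12d_0+\tfrac12(d_1-2g-1)=k .
$$

Since $d_0,d_1\ge k$, both are at most $2g+k+1$. All the missing orders are therefore less than $2g+k$. Their columns belong to $\Theta_{l,m}$ and span a complement of $\mathcal M$. The node rows consequently have rank $k$.

Now let $\Theta_{l,m}$ act on functions on a generic lattice $\zeta+h\mathbb Z^g$. Take $\Psi=\prod_n\psi_n(x_n)$, where each $\psi_n$ solves $(X^++X^-)\psi_n=t\psi_n$. By (3.2), $\tau(\lambda)\Psi=t(\lambda)\Psi$. We may prescribe $\psi_n(\zeta_n)=1$ and choose $\eta_n=(X^-\psi_n)(\zeta_n)$ freely.

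Because the invariants stand on the right, $(\Theta_{l,m}\Psi)(\zeta)$ is the numerical determinant with the above node rows and with further rows $(e_d(\zeta_n,\eta_n))_d$. The polynomials $e_d(\zeta,\eta)$ are linearly independent, so generic choices complete the node rows to a basis. Hence $\Theta_{l,m}\ne0$.

## Appendix C. Existence of the Sklyanin variables

The coefficients of $B=\mathsf T_{12}$ commute. Regard $B_{g-i}$, for $1\le i\le g$, as a polynomial in $v_3,v_5,\dots,v_{2g+1}$ with coefficients in the even variables. Its leading term in graded lexicographic order is

$$
v_2v_4\cdots v_{2i}\,(v_{2i+2}+\dots+v_{2P})\;v_3v_5\cdots v_{2i+1}.
$$

Thus $B_0,\dots,B_{g-1}$ are algebraically independent. The first equation of (3.1) identifies the field $\mathcal Z$ which they generate with the symmetric functions in $\mathbb C(x_1,\dots,x_g)$. Let

$$
\mathcal V=\mathbb C(x_1,\dots,x_g)\otimes_{\mathcal Z}\mathcal F .
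$$

This is a finite-dimensional right vector space over $\mathcal F$.

Put $A^-=A$ and $A^+=\tau-A$. The diagonal entries of $\mathsf T$ are $A^--By_0$ and $A^++By_0$. Project the $RTT$ relations and the quantum determinant onto $\mathcal W_0$ along $\mathcal Wy_0$. This gives

$$
\begin{gathered}
(\lambda-\mu)A^\pm(\lambda)B(\mu)\equiv(\lambda-\mu\pm h)B(\mu)A^\pm(\lambda),\\
A^-(\lambda)A^+(\lambda-h)\equiv\delta(\lambda),\qquad [A^-(\lambda),A^-(\mu)]\equiv0 .
\end{gathered}
$$

The first two relations hold modulo terms with left factor $B(\lambda)$. The third holds modulo terms with left factor $B(\lambda)$ or $B(\mu)$. Define $\mathcal F$-linear operators on $\mathcal V$ by

$$
X_n^\pm(f\otimes v)=f(\dots,x_n\pm h,\dots)\sum_ix_n^i\otimes A_i^\pm v .
$$

The first relation, at $\lambda=x_n$, shows that they are well defined. The second gives $X_n^-X_n^+=\delta(x_n)$, so they are invertible. The third shows that the $X_n^-$ commute. The ring of difference operators with rational coefficients therefore acts on $\mathcal V$.

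This ring is a simple Ore domain. The torsion elements of $\mathcal V$ form a submodule with a finite $\mathcal F$-basis, so they have a common nonzero annihilator. By simplicity there is no torsion. Every nonzero difference operator thus acts invertibly, and the action extends to $\mathcal S$.

Consider those $v\in\mathcal F$ for which $1\otimes v=s(1\otimes1)$ for some $s\in\mathcal S$. They form a skew subfield, on which $v\mapsto s$ is a homomorphism. The derivation of theorem 1 uses the Sklyanin variables only through (3.4) and (3.5), both of which hold in $\mathcal V$. It therefore shows that this subfield contains every $v_k$. This gives the embedding $\mathcal F\subset\mathcal S$, and (3.1) holds by construction.
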